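\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\rH}{{\mathrm H}}
\DeclareMathOperator{\Spec}{Spec}
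\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Simultaneous resolution of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the finite covers in characteristic zero that admit simultaneous resolution, over any given model, after a base change with a rational section. We also show that Abhyankar's simultaneous resolution problem has a negative answer even up to stable birational equivalence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Every function field $K$ over a field $k$ of characteristic zero has a smooth projective model. Given a finite extension $L/K$, one may ask for more: a smooth projective model of $K$ whose normalization in $L$ is again smooth. Such a model is called a \emph{simultaneous resolution}. Abhyankar \cite{abhyankar} studied this problem for surfaces. He solved it for cyclic extensions of degree $2$ and $3$, and found cyclic counterexamples of every prime degree $p\ge 5$.

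The known substitutes each give something up. Cutkosky \cite{cutkosky} works along one valuation and allows singularities on the model of $K$. The destackification of Bergh \cite{bergh} and Bergh--Rydh \cite{berghrydh} introduces root stacks. A finite base change, as in Kawamata's covering lemma \cite{kawamata}, achieves smoothness by destroying the ramification of $L/K$.

Here we consider base changes that keep all of the ramification. We call a finitely generated extension $K'/K$ \emph{split} if $K'$ is the function field of a smooth $K$-variety with a $K$-point. Purely transcendental extensions are split. For a split extension, $L$ can be recovered from $L\otimes_KK'$ by specialization. There are thus three successively weaker forms of the problem, according to whether we look for a simultaneous resolution
\[
\text{over $K$}, \qquad \text{over some $K(t_1,\dots,t_e)$}, \qquad \text{over some split $K'$}.
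\]
We know of no earlier treatment of the second, \emph{stable}, form or of the third. We show that both have a negative answer in general, and we give a criterion for the third.

It is convenient to let $L$ be a finite \'etale $K$-algebra, i.e., to treat several extensions at once. For a valuation $\nu$ of $K/k$ with value group $\Gamma$, let
\[ \Gamma_1,\dots,\Gamma_g\subset \Gamma\otimes\Q \]
be the value groups of the extensions of $\nu$ to the factors of $L$.

\begin{theo}
\label{thm.main}
Suppose that $K$ has transcendence degree at least $2$ over $k$. The following are equivalent.
\begin{itemize}
\item[$\mathrm{(R)}$] For every projective model $S$ of $K$ there is a split extension $K'/K$ such that $L\otimes_KK'$ has a simultaneous resolution $T$ for which $T\dashrightarrow S$ is a morphism.
\item[$\mathrm{(V)}$] For every valuation $\nu$ of $K/k$, the groups $\Gamma_i/\Gamma$ have squarefree exponent, and for every prime $p$ their $p$-torsion subgroups are totally ordered by inclusion.
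\end{itemize}
\end{theo}

For a Galois extension, (V) says that all divisorial valuations have squarefree ramification index. So Abhyankar's counterexamples disappear after a split extension. In degree $4$ there are counterexamples that survive all split extensions, even when no morphism to a given model is required.

The paper contains:
\begin{itemize}
\item A reformulation of (V) that can be checked on a single model, in Section~\ref{sec.data};
\item The implication $\mathrm{(R)}\Rightarrow\mathrm{(V)}$ and counterexamples to stable simultaneous resolution, in Section~\ref{sec.obstructions};
\item The construction behind $\mathrm{(V)}\Rightarrow\mathrm{(R)}$, in Sections~\ref{sec.frames} to \ref{sec.thick};
\item Applications to Galois covers and to orbifolds, in Section~\ref{sec.applications}.
\end{itemize}
The construction regroups the components of the branch divisor, on a modification of $S$, into divisors that may be reducible and nonreduced. These become smooth in a larger variety, which contains the modification as a section.

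The extensions $K'/K$ that we construct need not be purely transcendental. We do not settle whether every cyclic extension of prime degree $p\ge 5$ has a stable simultaneous resolution.

\section{Ramification data}
\label{sec.data}

Varieties are integral and defined over $k$, and models are projective. We write $\N$ for the nonnegative integers and $d$ for the degree of $L/K$. In a simple normal crossing (snc) divisor $D=\sum_{j\in J}D_j$ we allow the smooth divisors $D_j$ to be disconnected or empty. For a point $s$ we put
\[ J(s)=\{j\in J\mid s\in D_j\}. \]
A \emph{stratum} is a connected component of a locus where $J(s)$ is constant.

Let $\Lambda\subset(\Q/\Z)^r$ be a finite subgroup. If $F$ is a field containing all roots of unity and $x_1,\dots,x_r\in F^\times$, then $F(x^\Lambda)$ denotes the Kummer extension generated by the monomials $x^\mu$, for $\mu\in\Q^r$ with class in $\Lambda$.

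\begin{defi}
\label{def.diagonal}
A finite family $(v_a)_{a\in I}$ of vectors in $\Z^r$ is \emph{diagonal} for $\Lambda$ if the image of
\[ \Lambda\to(\Q/\Z)^I,\qquad \mu\mapsto(\langle\mu,v_a\rangle)_{a\in I}, \]
is the product of its projections to the factors $\Q/\Z$.
\end{defi}

A subfamily of a diagonal family is diagonal. If $\Lambda$ is cyclic and the family is diagonal, then the groups $\langle\Lambda,v_a\rangle$ have pairwise coprime orders.

\begin{lemm}
\label{lem.regular}
Let $R$ be a strictly henselian regular local $\Q$-algebra with fraction field $F$. Let $(f_a)_{a\in I}$ be pairwise coprime squarefree nonunits of $R$, and
\[ x_j=u_j\prod_{a\in I}f_a^{v_{a,j}},\qquad u_j\in R^\times,\quad j=1,\dots,r. \]
Let $R'$ be the normalization of $R$ in $F(x^\Lambda)$.
\begin{itemize}
\item[$\mathrm{(i)}$] If $R'$ is regular, then $(v_a)_{a\in I}$ is diagonal for $\Lambda$.
\item[$\mathrm{(ii)}$] The converse holds if the $f_a$ are part of a regular system of parameters.
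\end{itemize}
\end{lemm}

\begin{proof}
Replacing the $f_a$ by their prime factors only repeats members of the family, so we may suppose that the $f_a$ are prime. Let $\overline\Lambda$ be the image of $\Lambda$ in $(\Q/\Z)^I$. The group $R^\times$ is divisible. By Kummer theory, the Galois group $G$ of $F(x^\Lambda)/F$ is dual to $\overline\Lambda$, and the inertia group $G_a$ at $f_a$ is dual to the $a$th projection of $\overline\Lambda$.

The ring $R'$ is local, with the same residue field as $R$. If it is regular, then $G$ acts faithfully on its cotangent space, and we may choose regular parameters $z_l$ that are eigenvectors for $G$. Let $1\ne g\in G_a$, and let $\mathfrak p$ be a height one prime of $R'$ above $f_a$. Every $z_l$ moved by $g$ lies in $\mathfrak p$. So $g$ moves exactly one parameter, and this parameter generates $\mathfrak p$. Different indices $a$ give different parameters. Hence the sum of the $G_a$ is direct, and $|\overline\Lambda|\ge\prod_a|G_a|$. This proves (i).

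In (ii) we have $R'=R[f_a^{1/n_a}\mid a\in I]$ for suitable integers $n_a$, and this ring is regular.
\end{proof}

Let $S$ be a smooth model of $K$ and $D$ an snc divisor, such that the normalization of $S$ in $L$ is \'etale over $S\setminus D$. We call $(S,D)$ \emph{adapted} to $L$. Every model is dominated by an adapted one.

For $s\in S$, let $F_s$ be the fraction field of the strict henselization of $\cO_{S,s}$, and let $x_j$ be a local equation of $D_j$, for $j\in J(s)$. By Abhyankar's lemma \cite[Exp.\ XIII, \S 5]{SGA1}, the algebra $L\otimes_KF_s$ is a product of fields of the form $F_s(x^\Lambda)$. Listing the group $\Lambda$ of each factor $|\Lambda|$ times, we obtain an unordered $d$-tuple
\begin{equation}
\label{eqn.datum}
\Lambda_1(s),\dots,\Lambda_d(s)\subset(\Q/\Z)^{J(s)}.
\end{equation}
For any extension $F'/F_s$, the algebra $F_s(x^\Lambda)\otimes_{F_s}F'$ is a product of copies of $F'(x^\Lambda)$. It follows that \eqref{eqn.datum} is an instance of the following notion.

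\begin{defi}
\label{def.datum}
Let $S$ be a smooth projective variety with snc divisor $D$. A \emph{ramification datum} on $(S,D)$ assigns to each $s\in S$ an unordered $d$-tuple \eqref{eqn.datum} of finite groups, in such a way that the tuple at a generization $s'$ of $s$ is obtained by projection to $(\Q/\Z)^{J(s')}$. The datum is
\begin{itemize}
\item \emph{admissible} if for every $s$ the groups $\Lambda_i(s)$ have squarefree exponent, and for every prime $p$ the $p$-torsion subgroups $\Lambda_i(s)[p]$ are totally ordered by inclusion;
\item \emph{diagonal} if every $\Lambda_i(s)$ is the product of its projections.
\end{itemize}
\end{defi}

A datum is constant along strata, so it involves only finitely many groups.

Let $\rho\colon T\to S$ be a dominant morphism from a smooth projective variety with snc divisor $\sum_aB_a$, and suppose
\[ \rho^*D_j=\sum_a v_{a,j}B_a\qquad(j\in J). \]
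If $t\in B_a$, then the vector $v_a\in\N^J$ is supported in $J(\rho(t))$. The \emph{pullback} of a datum assigns to $t$ the images of the groups $\Lambda_i(\rho(t))$ under the pairing with the vectors $v_a$ for which $t\in B_a$. Pullback is compatible with composition and preserves admissibility. It takes the datum of $L$ to the datum of $L\otimes_Kk(T)$. By Lemma~\ref{lem.regular}, the latter is diagonal if and only if $T$ is a simultaneous resolution.

\begin{prop}
\label{prop.valuations}
Let $(S,D)$ be adapted to $L$. Then $\mathrm{(V)}$ holds if and only if the ramification datum of $L$ on $(S,D)$ is admissible.
\end{prop}

\begin{proof}
Let $\nu$ be a valuation of $K/k$ with center $s\in S$, and let $K^{\mathrm{sh}}$ be the strict henselization of $(K,\nu)$. There is an embedding $F_s\subset K^{\mathrm{sh}}$ over $K$. The groups $\Gamma_i$ are the value groups of the factors of $L\otimes_KK^{\mathrm{sh}}$, i.e., of the fields $K^{\mathrm{sh}}(x^{\Lambda_i(s)})$. Units of the valuation ring of $K^{\mathrm{sh}}$ are divisible, so the degree of such a field is the order of the image of $\Lambda_i(s)$ under
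\begin{equation}
\label{eqn.values}
(\Q/\Z)^{J(s)}\to\Gamma\otimes\Q/\Z,\qquad \mu\mapsto\sum_j\nu(x_j)\otimes\mu_j.
\end{equation}
The index of the value groups is at most the degree. Hence the groups $\Gamma_i/\Gamma$ are exactly these images, and admissibility implies (V).

Conversely, let $s$ be the generic point of a stratum. Then the $x_j$ form a regular system of parameters of $\cO_{S,s}$. Taking orders of vanishing along the $x_j$ successively defines a valuation centered at $s$, for which the $\nu(x_j)$ form a basis of $\Gamma$. Now \eqref{eqn.values} is an isomorphism, so (V) implies admissibility.
\end{proof}

\section{Obstructions}
\label{sec.obstructions}

Let $K'/K$ be split, of transcendence degree $e$. Regular parameters at a smooth $K$-point define a valuation of $K'/K$ with residue field $K$ and value group $\Z^e$. Hence every proper $K$-variety with function field $K'$ has a $K$-point. The next lemma follows ramification along such a point, in the manner of the fixed point argument of Koll\'ar and Szab\'o \cite[Appendix]{RY}.

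\begin{lemm}
\label{lem.necessary}
Let $S$ be a model of $K$, and let $s\in S$ be a regular point with regular system of parameters $x_1,\dots,x_r$. Suppose that $L$ is unramified over $\cO_{S,s}[(x_1\cdots x_r)^{-1}]$, so that the groups $\Lambda_i(s)\subset(\Q/\Z)^r$ are defined. Suppose further that, for some split $K'/K$, the algebra $L\otimes_KK'$ has a simultaneous resolution $T$ for which $T\dashrightarrow S$ is a morphism. Then $(1,0,\dots,0)$ belongs to a finite family that generates $\Z^r$ and is diagonal for every $\Lambda_i(s)$.
\end{lemm}

\begin{proof}
There is a section $\sigma\colon\Spec(K)\to T$ over the generic point of $S$. Let
\[ \nu=(\nu_1,\dots,\nu_r)\colon K^\times\to\Z^r \]
be the valuation obtained by taking orders along $x_1,\dots,x_r$ successively. So $\nu_1=\ord_{x_1}$ and $\nu_l(x_j)=\delta_{lj}$. By properness, $\sigma$ extends to the valuation ring $\cO_\nu$. We obtain a point $t\in T$ and local homomorphisms
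\[ \cO_{S,s}\longrightarrow\cO_{T,t}\stackrel{\sigma^*}\longrightarrow\cO_\nu, \]
whose composite is the inclusion.

Let $f_a$ be the distinct prime factors of $x_1\cdots x_r$ in $\cO_{T,t}$, and let $v_{a,j}$ be the exponent of $f_a$ in $x_j$. The $f_a$ remain squarefree and pairwise coprime in the strict henselization. By Lemma~\ref{lem.regular}(i), the family $(v_a)$ is diagonal for every $\Lambda_i(s)$.

Each $\sigma^*f_a$ is nonzero, since it divides $x_1\cdots x_r$. Applying $\nu_l\circ\sigma^*$ to the factorizations of the $x_j$, we find that
\[ \sum_a\nu_l(\sigma^*f_a)\,v_a \]
is the $l$th standard basis vector. So the $v_a$ generate $\Z^r$. For $l=1$ the coefficients are nonnegative. As the $v_a$ lie in $\N^r\setminus\{0\}$, one of them equals $(1,0,\dots,0)$.
\end{proof}

\begin{prop}
\label{prop.RV}
In Theorem~\ref{thm.main}, $\mathrm{(R)}$ implies $\mathrm{(V)}$.
\end{prop}

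\begin{proof}
Let $(S,D)$ be adapted, with every $D_j$ irreducible. Let $s$ be the generic point of a stratum of codimension $r$, and let $u\in\Z^r$ be primitive, with positive entries. A sequence of star subdivisions of the positive orthant produces a unimodular cone of dimension $r$ having $u$ as a generator. We perform the corresponding blow-ups of closures of strata, and apply Lemma~\ref{lem.necessary} at the point corresponding to this cone. Expressing the result in the original basis of $\Z^r$, we get:
\begin{itemize}
\item[$(*)$] The vector $u$ belongs to a finite family that generates $\Z^r$ and is diagonal for every $\Lambda_i(s)$.
\end{itemize}
We deduce that the datum of $L$ is admissible. This suffices, by Proposition~\ref{prop.valuations}.

Suppose that the exponent of some group of the datum is divisible by $p^2$. Then the same holds for one of its projections. So the datum at the generic point of some $D_j$ contains a cyclic group of order $e$, with $p^2\mid e$. We add a general very ample divisor to $D$ and let $s$ be a generic point of its intersection with $D_j$. The datum at $s$ contains the cyclic group
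\[ \Lambda=\tfrac1e\Z/\Z\times 0. \]
We apply $(*)$ with $u=(p,1)$. The order $e/p$ of $\langle\Lambda,u\rangle$ is divisible by $p$. The family generates $\Z^2$, so it has a member $v$ with first entry prime to $p$, and the order of $\langle\Lambda,v\rangle$ is also divisible by $p$. This contradicts diagonality. Thus all exponents are squarefree.

Suppose next that neither of $\Lambda_1(s)[p]$ and $\Lambda_2(s)[p]$ contains the other. Then $r\ge 2$. Let $H_1$, $H_2\subset\F_p^r$ be the annihilators of these groups, and choose
\[ b_1\in H_1\setminus H_2,\qquad b_2\in H_2\setminus H_1. \]
We apply $(*)$ to a primitive vector $u$ with positive entries that reduces to $b_1+b_2$, and we reduce the resulting family modulo $p$. Since $\Lambda_i(s)[p]$ is the $p$-primary part of $\Lambda_i(s)$, diagonality implies that the members outside $H_i$ are linearly independent modulo $H_i$, for $i=1,2$.

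Write $b_1$ as a linear combination of members of the family. By independence modulo $H_1$, only members lying in $H_1$ occur. The member $u$ lies in neither $H_1$ nor $H_2$. So the congruence $u\equiv b_1\pmod{H_2}$ is a nontrivial relation modulo $H_2$ among members outside $H_2$, a contradiction.
\end{proof}

In the following examples no condition is imposed on the model $T$.

\begin{theo}
\label{thm.stable}
Let $L/K$ be one of the following:
\begin{itemize}
\item[$\mathrm{(i)}$] $K$ is the function field of an abelian surface $S$, the functions $x$, $y$ are regular parameters at the origin, $p$ is a prime, and
\[ L=K\big((x^py)^{1/p^2}\big); \]
\item[$\mathrm{(ii)}$] $K=k(x,y)$ and $L=K(\sqrt x)\times K(\sqrt y)\times K(\sqrt{xy})$.
\end{itemize}
Then there is no split extension $K'/K$ for which $L\otimes_KK'$ has a simultaneous resolution. In particular, there is no stable simultaneous resolution.
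\end{theo}

\begin{proof}
Suppose that $T$ is a simultaneous resolution.

In case (i), the map $T\dashrightarrow S$ is a morphism, since $T$ is smooth and $S$ is an abelian variety. We apply Lemma~\ref{lem.necessary} at the origin, where $\Lambda$ is generated by $(1/p,1/p^2)$. The pairing of $\Lambda$ with $(1,0)$ has image of order $p$. A generating family has another member, for which the image has order $p^2$. Since $\Lambda$ is cyclic, such a family is not diagonal.

In case (ii), we compose the valuation of $K'/K$ described above with the valuation of $K$ given by successive orders along $x$ and $y$. The resulting value group is an extension of $\Z^e$ by $\Z^2$, so it retracts onto $\Z^2$. Let $t\in T$ be the center. We factor $x$ and $y$ into primes of $\cO_{T,t}$, with exponent vectors $v_a\in\Z^2$. Applying the valuation and the retraction, we see that the $v_a$ generate $\Z^2$. By Lemma~\ref{lem.regular}(i), each of the three nonzero linear forms on $\F_2^2$ is then nonzero on exactly one $v_a$. But for each vector, the number of these forms that are nonzero on it is $0$ or $2$. This is a contradiction, as $3$ is odd.
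\end{proof}

\section{Frames in the plane}
\label{sec.frames}

We turn to the converse implication, starting with a crossing of two divisors. The following example shows what we are after.

\begin{exam}
\label{exa.five}
Consider the cover $z^5=xy^2$. The toric divisor with ray generator $(i,j)$ is a branch divisor if and only if $i+2j\not\equiv0\pmod 5$. The vectors
\[ (1,0),\ (3,1),\ (2,1),\ (7,4),\ (5,3),\ (3,2),\ (4,3),\ (1,1),\ (1,2),\ (0,1) \]
define a smooth toric modification of $\A^2$. The only branch divisors that meet are those of $(5,3)$ and $(3,2)$. We have
\[ (5,3)=(1,0)+(4,3),\qquad (3,2)=2\cdot(1,0)+(1,2), \]
where $(4,3)$ and $(1,2)$ are unramified. So the ramification at this crossing can be attributed to one nonreduced divisor, carrying the vector $(1,0)$.
\end{exam}

In this section we fix a squarefree integer $m>1$ and a line $\ell_p\subset\F_p^2$ for every prime $p\mid m$.

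\begin{defi}
\label{def.frame}
A finite set $F\subset\N^2\setminus\{0\}$ is \emph{sparse} if, for every $p\mid m$, at most one element of $F$ has reduction outside $\ell_p$, and at most one has reduction in $\ell_p\setminus\{0\}$. It is a \emph{frame} if there is exactly one element of each kind, for every $p\mid m$.
\end{defi}

A frame generates $(\Z/m\Z)^2$. We call frames $F$ and $F'$ \emph{linked} if for every $p\mid m$ some element of $F\cap F'$ is nonzero modulo $p$.

\begin{lemm}
\label{lem.linked}
Any two frames are joined by a finite chain of frames in which consecutive members are linked.
\end{lemm}

\begin{proof}
Let $F$ be a frame and $y\in F$. For each $p\mid m$ with $y\not\equiv0\pmod p$, choose $y_p\in\N^2$, congruent to $y$ modulo $p$ and to $0$ modulo $m/p$. Replacing $y$ by the vectors $y_p$ gives a frame. It is linked to $F$, because $F$ has two elements that are nonzero modulo any given $p$.

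Repeating this, we reach a frame of the form $\{a_p,b_p\}_{p\mid m}$, where $a_p$ and $b_p$ vanish modulo $m/p$, and modulo $p$ we have $a_p\notin\ell_p$ and $b_p\in\ell_p\setminus\{0\}$. Two such frames $\{a_p,b_p\}_p$ and $\{a'_p,b'_p\}_p$ are both linked to $\{a'_p,b_p\}_p$.
\end{proof}

\begin{prop}
\label{prop.plane}
There exist vectors
\[ x_0=(1,0),\ x_1,\ \dots,\ x_q=(0,1)\in\N^2,\qquad \det(x_i,x_{i+1})=1, \]
and finite sets $E_i\subset\N^2\setminus\{0\}$, with $E_0=\{x_0\}$ and $E_q=\{x_q\}$, such that
\begin{itemize}
\item[$\mathrm{(i)}$] $x_i$ lies in the monoid generated by $E_i$, for $0\le i\le q$;
\item[$\mathrm{(ii)}$] $E_i\cup E_{i+1}$ is sparse, for $0\le i<q$.
\end{itemize}
\end{prop}

\begin{proof}
For finite $F\subset\N^2$ we put $F^+=F\cup\{(m,0),(0,m)\}$ and let $M(F)$ be the monoid generated by $F^+$. We say that $F$ \emph{covers} a cone if all lattice points of the cone lie in $M(F)$. We use two elementary facts.
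\begin{itemize}
\item[(a)] There is a constant $C(F)$ such that $M(F)$ contains every lattice point whose entries exceed $C(F)$ and whose class modulo $m$ lies in the subgroup generated by $F$.
\item[(b)] Let $\xi$ be a ray in the interior of the positive quadrant, and let $C$ be given. In a small enough conical neighborhood of $\xi$, every lattice point not on $\xi$ has both entries greater than $C$.
\end{itemize}

We first show that every ray has a conical neighborhood in the quadrant that is covered by a frame. For a ray of irrational slope any frame will do, by (a) and (b). For an interior ray with primitive generator $u$, the Chinese remainder theorem provides a frame $\{u,w\}$. Its monoid contains the multiples of $u$, and (a) and (b) apply to the other nearby lattice points. For $u=(1,0)$ we can find a frame $\{u,w\}$ with $w=(c,1)$: for the primes with $u\notin\ell_p$ we choose $c$ modulo $p$ so that $w\in\ell_p$, and for the other primes $w\notin\ell_p$ holds automatically. This frame covers the unimodular cone spanned by $u$ and $w$. The vector $(0,1)$ is treated in the same way.

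By compactness, the quadrant can be cut along finitely many rays of irrational slope into cones, each of which has a neighborhood covered by a frame. Let $\xi$ be one of these rays. We join the frames on its two sides by a chain as in Lemma~\ref{lem.linked}. A small neighborhood of $\xi$ is covered by all frames of the chain.

Let $F$ and $F'$ be consecutive in the chain. The subgroup of $(\Z/m\Z)^2$ generated by $F\cap F'$ contains a class that is nonzero modulo every $p\mid m$. This class lifts to a primitive vector. The orbit of that vector under the principal congruence subgroup of level $m$ in $\mathrm{SL}_2(\Z)$ has dense image in $\PP^1(\R)$. By (a) and (b), the rays whose primitive generators lie in $M(F\cap F')$ are therefore dense near $\xi$.

We choose such rays in order, one for each link of each chain. This gives primitive vectors $u_0=(1,0),u_1,\dots,u_f=(0,1)$, in counterclockwise order, and frames $F_1,\dots,F_f$, such that $F_l$ covers the cone spanned by $u_{l-1}$ and $u_l$, and
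\[ u_l\in M(F_l\cap F_{l+1})\qquad(0<l<f). \]
Let $x_0,\dots,x_q$ be the ray generators of a unimodular subdivision of these cones. For $0<i<q$ we put $E_i=(F_l\cap F_{l+1})^+$ if $x_i=u_l$, and $E_i=F_l^+$ if $x_i$ lies strictly between $u_{l-1}$ and $u_l$. Since $x_0$ and $x_q$ are indecomposable in $\N^2$, we have $x_0\in F_1$ and $x_q\in F_f$. So every $E_i\cup E_{i+1}$ is contained in some $F_l^+$, which is sparse.
\end{proof}

\section{Regrouping the branch divisor}
\label{sec.regroup}

We fix an admissible ramification datum on $(S,D)$ and a squarefree integer $m>1$ that annihilates all of its groups. We regard $\Lambda_i(s)[p]$ as a space of linear forms on $\F_p^{J(s)}\subset\F_p^J$.

The first step is to generate these spaces by globally defined forms. It is a toroidal version of the passage to standard form in \cite{RY}, and of divisorialification in \cite{bergh}.

\begin{lemm}
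\label{lem.forms}
After pulling back the datum along a sequence of blow-ups of closures of strata, there exist, for every $p\mid m$, linear forms
\[ \chi_{p,1},\dots,\chi_{p,r_p} \]
on $\F_p^J$ with the following property. For all $s$ and $i$, there is an $l\le r_p+1$ such that $\Lambda_i(s)[p]$ is spanned by the restrictions of $\chi_{p,l},\dots,\chi_{p,r_p}$ to $\F_p^{J(s)}$.
\end{lemm}

\begin{proof}
We fix $p$ and arrange the spaces $\Lambda_i(s)[p]$, with multiplicities, as
\[ \Lambda^{(1)}(s)\subset\dots\subset\Lambda^{(d)}(s). \]
Projection preserves inclusions, so $\Lambda^{(i)}(s)$ projects onto $\Lambda^{(i)}(s')$ for every generization $s'$ of $s$.

Let $\Sigma$ be the cone complex of $(S,D)$. The cone $\sigma$ of the stratum of $s$ has lattice $N_\sigma=\Z^{J(s)}$. For fixed $i$, let $N'_\sigma\subset N_\sigma$ be the annihilator of $\Lambda^{(i)}(s)$. Then $pN_\sigma\subset N'_\sigma$, and $N'_\tau=N'_\sigma\cap N_\tau$ for every face $\tau$ of $\sigma$. So $N'$ is a second integral structure on $\Sigma$. By \cite[Chaps.\ I and II]{KKMS}, there is a subdivision $\Sigma_{p,i}$ that is unimodular for $N'$.

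To each ray of $\Sigma_{p,i}$ we attach the function $\psi$ that is linear on the cones of $\Sigma_{p,i}$, equals $1$ on the $N'$-primitive generator of the ray, and vanishes on the other rays. On each cone of $\Sigma_{p,i}$, these functions generate the dual lattice of $N'$. Hence the functions $p\psi$ are integral for $N$, and on each cone their reductions modulo $p$ span the restriction of $\Lambda^{(i)}$.

Any rational subdivision of a unimodular fan is refined by a sequence of ordinary star subdivisions of the fan \cite[\S 2]{DP}. Applying this to one cone of $\Sigma$ at a time, we find a sequence of star subdivisions of $(\Sigma,N)$ refining all the $\Sigma_{p,i}$. We perform the corresponding blow-ups, and let $J$ now index the rays of the new complex. The datum pulls back by restriction of linear forms. Each function $p\psi$ is linear on the new cones, so its values on the ray generators define a linear form on $\F_p^J$ that agrees with $p\psi$ modulo $p$ on every cone. We list the forms for $i=d$ first, then those for $i=d-1$, and so on.
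\end{proof}

From now on we assume the conclusion of Lemma~\ref{lem.forms}. For $v\in\Z^J$ we set
\[ h_p(v)=\max\{l\mid\chi_{p,l}(v)\ne0\}, \]
with $h_p(v)=0$ if all of the forms vanish on $v$. Two members $v$, $v'$ of a family are \emph{in conflict} if
\[ h_p(v)=h_p(v')\ne0 \]
for some $p\mid m$. A family without conflicts is called \emph{triangular}.

\begin{lemm}
\label{lem.triangular}
A triangular family of vectors in $\Z^{J(s)}$ is diagonal for every $\Lambda_i(s)$.
\end{lemm}

\begin{proof}
Let $(v_a)_{a\in I}$ be the family, and let $\Lambda_i(s)[p]$ be spanned by $\chi_{p,l},\dots,\chi_{p,r_p}$. These forms vanish on the $v_a$ with $h_p(v_a)<l$. For the remaining indices, ordered by the value of $h_p$, the matrix
\[ \big(\chi_{p,h_p(v_a)}(v_b)\big)_{a,b} \]
is triangular, with nonzero diagonal entries. So the image of $\Lambda_i(s)[p]$ in $\F_p^I$ is a coordinate subspace. We conclude, since $\Lambda_i(s)$ is the direct sum of the groups $\Lambda_i(s)[p]$.
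\end{proof}

\begin{prop}
\label{prop.regroup}
There exist a birational morphism $\pi\colon Z\to S$ from a smooth projective variety, a finite family $(B_a)_{a\in A}$ of effective divisors on $Z$, and nonzero vectors $v_a\in\N^J$, such that
\begin{equation}
\label{eqn.regroup}
\pi^*D_j=\sum_{a\in A}v_{a,j}B_a\qquad(j\in J),
\end{equation}
and for every $z\in Z$ the family of the $v_a$ with $z\in B_a$ is triangular.
\end{prop}

\begin{proof}
We work with integral projective $Z$ and effective Cartier divisors, and resolve singularities at the end. We start from $Z=S$, the divisors $D_j$, and the standard basis vectors, and modify these while maintaining \eqref{eqn.regroup}. For $z\in Z$ we put
\[ \Phi(z)=\sum_{a\,:\,z\in B_a}\ \sum_{p\mid m}h_p(v_a). \]

Let $v=v_a$ and $v'=v_{a'}$ be in conflict. For $p\mid m$ we consider the function
\[ g_p(y)=h_p(y_1v+y_2v') \]
on $\F_p^2$. Its maximum is $c_p=\max(h_p(v),h_p(v'))$. If $c_p>0$, then $g_p=c_p$ outside the line
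\[ \ell_p=\{y\mid\chi_{p,c_p}(y_1v+y_2v')=0\}, \]
and $g_p$ takes a constant value $c'_p<c_p$ on $\ell_p\setminus\{0\}$. If $c_p=0$, we choose $\ell_p$ arbitrarily and put $c'_p=0$. Since $(1,0)$ and $(0,1)$ do not both lie in $\ell_p$, we have
\begin{equation}
\label{eqn.drop}
c_p+c'_p\le h_p(v)+h_p(v').
\end{equation}
The inequality is strict for a prime at which $v$ and $v'$ are in conflict.

We apply Proposition~\ref{prop.plane} to the lines $\ell_p$. There are a projective birational morphism $Z'\to Z$ and effective Cartier divisors $C_0,\dots,C_q$ on $Z'$, such that the pair $(B_a,B_{a'})$ pulls back to $\sum_ix_iC_i$, and $C_i\cap C_l=\emptyset$ for $|i-l|>1$. Indeed, the sequence $(x_i)$ arises from $(x_0,x_q)$ by repeatedly inserting the sum of two neighbors. If the neighbors carry divisors $C$ and $C'$, we blow up the scheme $C\cap C'$, with exceptional divisor $C''$, and replace the pullbacks of $C$ and $C'$ by
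\[ C-C'',\qquad C'',\qquad C'-C''. \]

We write $x_i=\sum_{y\in E_i}c_{i,y}\,y$ with $c_{i,y}\in\N$, and set $c_{i,y}=0$ for $y\notin E_i$. On $Z'$ we replace $B_a$ and $B_{a'}$ by the divisors
\[ B_y=\sum_ic_{i,y}C_i,\qquad y\in E_0\cup\dots\cup E_q, \]
carrying the vectors $y_1v+y_2v'$, and we pull back the other divisors. Then \eqref{eqn.regroup} still holds.

Let $z'\in Z'$ lie over $z\in Z$. There are two cases.
\begin{itemize}
\item Suppose $z\in B_a\cap B_{a'}$. The $y$ with $z'\in B_y$ lie in one of the sparse sets $E_i\cup E_{i+1}$. For each $p$, the sum of $g_p(y)$ over these $y$ is therefore at most $c_p+c'_p$. By \eqref{eqn.drop}, we get $\Phi(z')<\Phi(z)$.
\item Suppose $z\notin B_a\cap B_{a'}$. Then $z'$ lies on no $C_i$ with $0<i<q$. It lies on $C_0$ exactly when $z\in B_a$, and on $C_q$ exactly when $z\in B_{a'}$. So the family at $z'$ is the family at $z$, with $a$ and $a'$ renamed $(1,0)$ and $(0,1)$.
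\end{itemize}

As long as some point carries a conflict, let $\Phi_0$ be the maximum of $\Phi$ over such points. Let $N_0$ be the number of pairs $\{a,a'\}$ in conflict such that $B_a\cap B_{a'}$ contains a point with $\Phi=\Phi_0$. By the two cases above, the construction applied to one of these pairs either removes all conflicts or lowers $(\Phi_0,N_0)$ in the lexicographic order. So the process terminates.
\end{proof}

\section{Thickening and covering}
\label{sec.thick}

We keep the notation of Proposition~\ref{prop.regroup}. The divisors $B_a$ can be singular and nonreduced, and can have common components. We realize them as restrictions of smooth divisors. The construction is a fiber product over $[\A^J/\G_m^J]$, of a kind that is standard in logarithmic geometry; cf.\ \cite{olsson}.

\begin{lemm}
\label{lem.thick}
There exist a smooth projective variety $W$, an snc divisor $\sum_{a\in A}\overline B_a+\Delta$ on $W$, a morphism $\rho\colon W\to S$, and a closed embedding $Z\subset W\setminus\Delta$ over $S$, such that
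\begin{itemize}
\item[$\mathrm{(i)}$] $\rho^*D_j-\sum_av_{a,j}\overline B_a$ is supported on $\Delta$, for every $j$;
\item[$\mathrm{(ii)}$] for every $w\in W$, the family of the $v_a$ with $w\in\overline B_a$ is triangular.
\end{itemize}
The codimension of $Z$ in $W$ may be taken arbitrarily large.
\end{lemm}

\begin{proof}
Let $P\to Z$ be the total space of $\bigoplus_a\cO_Z(B_a)$, with tautological sections $w_a$. By \eqref{eqn.regroup}, the monomial $\prod_aw_a^{v_{a,j}}$ is a section of the pullback of $\cO_S(D_j)$ to $P$. So on $S\times P$ there are two pullbacks of $\cO_S(D_j)$, one from each factor, and each has a distinguished section. Let $W^\circ\to S\times P$ be the scheme of tuples of isomorphisms between these line bundles, indexed by $j\in J$, that match the distinguished sections. It is quasi-projective, and is given locally in $S\times P\times\G_m^J$ by equations
\begin{equation}
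\label{eqn.thick}
\lambda_jx_j=\prod_aw_a^{v_{a,j}}\qquad(j\in J),
\end{equation}
where $x_j$ is a local equation of $D_j$.

Since $D$ is an snc divisor, the differentials $x_j\,d\lambda_j+\lambda_j\,dx_j$ are everywhere linearly independent. Hence $W^\circ\to P$ is smooth. In particular, $W^\circ$ is smooth and the equations $w_a=0$ define an snc divisor on it.

The morphism $\pi$, the canonical sections of the $\cO_Z(B_a)$, and the identity isomorphisms define a section of $W^\circ\to Z$. Along this section, $w_a$ cuts out $B_a$. We replace $W^\circ$ by the connected component containing $Z$. Then we remove the closed subset where $w_a=w_{a'}=0$ for some pair in conflict, which does not meet $Z$.

By log resolution preserving the snc locus \cite[Thm.\ 10.45]{kollar}, there is a smooth projective compactification $W$ of $W^\circ$ with the following properties: the first projection extends to $\rho\colon W\to S$, and $\Delta=W\setminus W^\circ$ is a divisor that has simple normal crossings together with the components of the closures $\overline B_a$ of $\{w_a=0\}$. Then (i) follows from \eqref{eqn.thick}. A nonempty intersection of components of the $\overline B_a$ is transverse to $\Delta$, so it meets $W^\circ$. This shows that each $\overline B_a$ is smooth, and it gives (ii).

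To increase the codimension, we take the product of $W$ with a projective space.
\end{proof}

It remains to remove the ramification along $\Delta$ without losing the section. We use Kawamata's covering \cite[Thm.\ 17]{kawamata}, with auxiliary divisors whose restrictions to $Z$ are prescribed. The Bertini argument along $Z$ is of the type found in \cite{KA}.

\begin{lemm}
\label{lem.cover}
Let $W$ be a smooth projective variety with snc divisor
\[ \sum_{a\in A}\overline B_a+\sum_i\Delta_i. \]
Let $Z\subset W$ be a smooth closed subvariety of dimension $n$ and codimension $c\ge2n+|A|$, disjoint from the $\Delta_i$. Then there is a finite surjective morphism $\tau\colon T\to W$ from a smooth variety, such that
\begin{itemize}
\item[$\mathrm{(i)}$] $\tau^*\Delta_i=m\Delta'_i$, and $\sum_a\tau^*\overline B_a+\sum_i\Delta'_i$ is an snc divisor;
\item[$\mathrm{(ii)}$] some point of $T$ above the generic point of $Z$ has residue field $k(Z)$.
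\end{itemize}
\end{lemm}

\begin{proof}
Let $\delta_i$ be the canonical section of $\cO_W(\Delta_i)$. We choose a very ample line bundle $\cL$ such that, with $\cM_i=\cL^m(-\Delta_i)$, the sheaves $\cI_Z\otimes\cM_i$ are globally generated and have vanishing $\rH^1$.

Let $\alpha$ range over the pairs $(i,l)$ with $1\le l\le\dim(W)$. We choose nonzero sections $g_\alpha\in\rH^0(Z,\cL|_Z)$, no $n+1$ of which have a common zero. Since $\delta_i$ vanishes nowhere on $Z$, the set
\[ \cH_\alpha=\{h\in\rH^0(W,\cM_i)\mid(\delta_ih)|_Z=g_\alpha^m\} \]
is a nonempty affine space under $\rH^0(W,\cI_Z\otimes\cM_i)$. We claim that for general $h_\alpha\in\cH_\alpha$, with zero divisors $H_\alpha$,
\begin{equation}
\label{eqn.snc}
\sum_a\overline B_a+\sum_i\Delta_i+\sum_\alpha H_\alpha
\end{equation}
is an snc divisor.

At a geometric point outside $Z$, evaluation on $\cH_\alpha$ is surjective. So, over the complement of $Z$ in any stratum, the universal zero locus of any set of the $h_\alpha$ is smooth of the expected codimension. Generic smoothness proves the claim on $W\setminus Z$.

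A geometric point $z$ of $Z$ lies on $H_\alpha$ exactly when $g_\alpha(z)=0$, which holds for at most $n$ indices. For such an index, $dh_\alpha(z)$ ranges over a translate of the $c$-dimensional conormal space of $Z$. The condition that it lie in the span of the differentials of the other divisors through $z$ thus has codimension at least
\[ c-(|A|+n-1)>n. \]
So for general $(h_\alpha)$ it holds at no point of $Z$. This proves the claim.

The section $\delta_ih_\alpha$ of $\cL^m$ defines a $\mu_m$-cover of $W$. Over the generic point of $Z$, the fiber product of these covers is \'etale and has the rational point $(g_\alpha)$. We let $T$ be the connected component of the normalization of the fiber product that contains this point. Then (ii) holds.

Let $w\in W$. If $w\in\Delta_i$, then by the snc property of \eqref{eqn.snc} some $H_{(i,l)}$ misses $w$. Hence, over the strict henselization at $w$, each component of $T$ is obtained by adjoining $m$th roots of the equations of those $\Delta_i$ and $H_\alpha$ that pass through $w$. Together with the equations of the $\overline B_a$ through $w$, these are part of a regular system of parameters. So $T$ is smooth and (i) holds.
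\end{proof}

\begin{theo}
\label{thm.datum}
Given an admissible ramification datum on $(S,D)$, there exist a smooth projective variety $T$, a morphism $T\to S$ with a rational section, and an snc divisor on $T$ containing the pre-image of $D$, such that the pullback of the datum is diagonal.
\end{theo}

\begin{proof}
We apply Lemma~\ref{lem.forms}, Proposition~\ref{prop.regroup}, and Lemmas~\ref{lem.thick} and \ref{lem.cover}, in this order. As $Z\to S$ is birational, Lemma~\ref{lem.cover}(ii) provides a rational section of $\rho\circ\tau$.

In the pullbacks of the $D_j$, the divisor $\tau^*\overline B_a$ carries the vector $v_a$, and $\Delta'_i$ carries a vector divisible by $m$. All $h_p$ vanish on vectors of the second kind. So by Lemma~\ref{lem.thick}(ii), the vectors of the divisors through any point of $T$ form a triangular family. We conclude by Lemma~\ref{lem.triangular}.
\end{proof}

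\section{Applications}
\label{sec.applications}

\subsection*{Finite extensions}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
One implication is Proposition~\ref{prop.RV}. For the other, we may replace $S$ by an adapted model dominating it. By Proposition~\ref{prop.valuations}, the datum of $L$ is admissible. Let $T\to S$ be as in Theorem~\ref{thm.datum}. The generic fiber is a smooth $K$-variety with a $K$-point, so $K'=k(T)$ is split over $K$. The datum of $L\otimes_KK'$ is diagonal, so $T$ is a simultaneous resolution, by Lemma~\ref{lem.regular}(ii).
\end{proof}

The implication $\mathrm{(V)}\Rightarrow\mathrm{(R)}$ does not use the hypothesis on the transcendence degree.

\begin{exam}
\label{exa.monodromy}
Let $G\subset\mathfrak S_d$ be the monodromy group of $L/K$. At a point $s$ of an adapted model, the local monodromy is an abelian subgroup $I\subset G$, and the $\Lambda_i(s)$ are the annihilators of the stabilizers in $I$ of the $d$ sheets. So (R) holds whenever $G$ has squarefree exponent and, in every abelian $p$-subgroup of $G$, the point stabilizers are totally ordered. This applies to all cubic extensions, to quartic extensions with group $\mathfrak A_4$, and to quintic extensions with group $\mathfrak A_5$.
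\end{exam}

\subsection*{Galois covers}

\begin{coro}
\label{cor.galois}
Let $L/K$ be a Galois extension, with $K$ of transcendence degree at least $2$. Then $\mathrm{(R)}$ holds if and only if every divisorial valuation of $K$ has squarefree ramification index in $L$. It suffices to check this for the components of $D$, on one adapted model $(S,D)$.
\end{coro}

\begin{proof}
Condition (V) implies that all ramification indices of divisorial valuations are squarefree. Conversely, in the Galois case the groups $\Lambda_i(s)$ at a point coincide. Their exponent is the least common multiple of the orders of their projections, which are the ramification indices along the components of $D$ through $s$. We conclude by Proposition~\ref{prop.valuations} and Theorem~\ref{thm.main}.
\end{proof}

\begin{coro}
\label{cor.versal}
Let $G$ be a finite group of squarefree exponent. There is a smooth projective variety $Y$ over $\Q$ with a faithful $G$-action, such that $Y/G$ is smooth, and every $G$-torsor over a field $F$ of characteristic zero is the fiber of $Y\to Y/G$ over an $F$-point.
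\end{coro}

\begin{proof}
Let $V$ be the regular representation of $G$, and $S$ a projective compactification of $V/G$. The extension $\Q(V)/\Q(V)^G$ satisfies (V). We take $T\to S$ as in (R), and let $Y$ be the normalization of $T$ in the base change of $\Q(V)$. This base change is a field, since split extensions are regular.

Let $U\subset V/G$ be a dense open subset over which $G$ acts freely and the rational section of $T\to S$ is defined. Over the pre-image of $U$, the cover $Y\to T$ is the pullback of $V\to V/G$. The twist of $V$ by a $G$-torsor over $F$ is an affine space, by Hilbert's Theorem 90, so its $F$-points are dense. Hence the torsor is the fiber over an $F$-point of $U$. We lift this point by the section.
\end{proof}

\subsection*{Orbifolds}

By a \emph{projective orbifold} we mean a smooth separated irreducible Deligne--Mumford stack of finite type over $k$, with trivial generic stabilizer and projective coarse moduli space. Destackification \cite{bergh}, \cite{berghrydh} makes the coarse moduli space smooth by means of blow-ups and root constructions, and the latter are not representable. For stabilizers of squarefree exponent, we can use a representable morphism of positive relative dimension instead.

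\begin{theo}
\label{thm.orbifold}
Let $\cX$ be a projective orbifold whose geometric stabilizer groups have squarefree exponent. Then there exist a projective orbifold $\cT$ with smooth coarse moduli space, and a representable morphism $\cT\to\cX$ that has a section over a dense open substack.
\end{theo}

\begin{proof}
Let $X$ be the coarse moduli space of $\cX$. We choose a projective resolution $S\to X$ and an snc divisor $D$ containing the pre-image of the locus of nontrivial stabilizers.

Let $s\in S$, with image $x\in X$. Over the strict henselization of $X$ at $x$, the stack $\cX$ has the form $[\Spec(R)/G]$, where $R$ is a strictly henselian regular local ring on which the stabilizer $G$ acts faithfully. The fraction field of $R$ defines a $G$-torsor over $F_s$. By Abhyankar's lemma, the components of this torsor are Kummer extensions, determined by a finite group $\Lambda(s)\subset(\Q/\Z)^{J(s)}$ that is dual to a subgroup of $G$. The chart at a generization of $x$ is a connected component of the pullback of the chart at $x$. So the groups $\Lambda(s)$ form a ramification datum with $d=1$, which is admissible by hypothesis.

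Let $T\to S$ be as in Theorem~\ref{thm.datum}, and let $\cT$ be the normalization of the component of $T\times_X\cX$ that dominates $T$. Then $\cT\to\cX$ is representable, and the rational section of $T\to S$ gives a section over a dense open substack. Over a strict henselization of $T$ we have $\cT\cong[T'/G]$, where $T'$ is the normalization in the pullback of the $G$-torsor. By Lemma~\ref{lem.regular}(ii), $T'$ is regular. So $\cT$ is smooth, with coarse moduli space $T$.
\end{proof}

\end{document}
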